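\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}

\title{Prescribing the Dehn fillings that reduce the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Gabai, Sela, and Baker--Taylor, only finitely many Dehn fillings on a cusp of a hyperbolic $3$--manifold make the Thurston norm smaller than expected. This paper shows that finiteness is the only restriction on these slopes. Every finite set of at least two slopes is exactly the set of fillings of a one-cusped hyperbolic manifold that lower the norm of a closed class. For two-cusped manifolds with first Betti number two we also prescribe the size of the drop: it can be any non-negative, even, finitely supported function of the slope. In particular, neither the number of norm-reducing slopes nor the distance between them has a universal bound. The manifolds are built from arrangements of lines on a torus, and their norms are computed by counting curves.
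\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Sela}, Sela showed that only finitely many Dehn fillings on a boundary torus lower the Thurston norm of a class disjoint from that torus. He bounded their number by the number of faces of the norm ball, and he gave examples in which there is more than one. Baker and Taylor \cite{BT} extended the finiteness to all classes, with a bound that again depends on the manifold. Their results leave two questions open.
\begin{enumerate}
\item Is the number of norm-reducing fillings universally bounded? This is so for a single class \cite{Gabai}, and for the non-hyperbolic fillings of a one-cusped hyperbolic manifold \cite{LM}.
\item Which sets of slopes occur, and by how much can the norm drop?
\end{enumerate}
We answer the first question negatively, and we answer the second by proving converses to both finiteness theorems.

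Let $X$ be a compact oriented $3$--manifold whose boundary is a union of tori, and let $T$ be one of them. We write $x_X$ for the Thurston norm, $X(a)$ for the filling along a slope $a$ in $T$, and $K_a$ for the core of the filling. We call $X$ \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. Our first result concerns Sela's setting.

\begin{theorem}\label{thm:one}
Let $\calR$ be a finite set of at least two slopes in a torus $T$. There is a hyperbolic manifold $X$ with $\bdry X=T$ such that, for every slope $a$,
\[
x_{X(a)}(z)<x_X(z)\ \text{ for some } z\in H_2(X)\quad\Longleftrightarrow\quad a\in\calR .
\]
Given $d$, we may also arrange that each slope in $\calR$ lowers the norm of a primitive class by at least $d$.
\end{theorem}

In general, a class $\hat z\in H_2(X(a),\bdry X(a))$ restricts to a class $z\in H_2(X,\bdry X)$, and one expects $x_X(z)=x_{X(a)}(\hat z)+|\hat z\cdot K_a|$. Following \cite{BT}, the slope $a$ is \emph{norm-reducing} if this equality fails for some $\hat z$. Here are the results of Baker and Taylor that we use.

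\begin{theorem}[{\cite{BT}, see Lemma 1.1 and Corollary 4.3 there}]\label{thm:BT}
Suppose that $X$ is hyperbolic and that $X(a)$ is irreducible and $\bdry$--irreducible for every slope $a$ in $T$.
\begin{enumerate}
\item For every $a$ and $\hat z$ we have $x_X(z)\ge x_{X(a)}(\hat z)+|\hat z\cdot K_a|$.
\item Only finitely many slopes in $T$ are norm-reducing.
\item If $a$ is norm-reducing and $\hat y\in H_2(X(b),\bdry X(b);\Z)$ satisfies $\hat y\cdot K_b\neq0$, then $\Delta(a,b)\le 1+x_{X(b)}(\hat y)$. \qed
\end{enumerate}
\end{theorem}

The simplest setting for this theorem is that of a manifold with $\bdry X=T\sqcup T'$ for which the boundary map
\begin{equation}\label{eq:hom}
H_2(X,\bdry X;\Z)\longrightarrow H_1(T;\Z)\quad\text{is an isomorphism.}
\end{equation}
The exterior of a two-component link in $S^3$ with linking number one is an example. An oriented slope $a$ then determines a class $z_a$ with boundary $a$ in $T$. This class is the restriction of a generator $\hat z_a$ of $H_2(X(a),\bdry X(a);\Z)\cong\Z$, and $|\hat z_a\cdot K_a|=1$. The \emph{deficiency function} of $X$ is
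\[
\delta_X(a)=x_X(z_a)-x_{X(a)}(\hat z_a)-1 .
\]
Its support is the set of norm-reducing slopes.

\begin{theorem}\label{thm:two}
Let $\delta$ be a finitely supported function from the slopes of $T$ to the non-negative even integers. There is a hyperbolic manifold $X$ with $\bdry X=T\sqcup T'$ that satisfies \eqref{eq:hom} and has $\delta_X=\delta$. All fillings of $X$ along $T$ are irreducible and $\bdry$--irreducible.
\end{theorem}

\begin{cor}\label{cor:char}
Consider the two-cusped hyperbolic manifolds that satisfy \eqref{eq:hom} and whose fillings along $T$ are irreducible and $\bdry$--irreducible. Their deficiency functions are exactly the finitely supported functions with non-negative even values. In particular, every finite set of slopes is the set of norm-reducing slopes of a hyperbolic manifold with $b_1=2$.
\end{cor}

\subsection{Overview}

To make a slope $a$ norm-reducing, we look for a norm-minimizing surface with cancelling pairs of boundary curves of slope $a$. It is easy to draw such surfaces for many slopes at once. The difficulty is that they cross one another, so one must rule out cheaper surfaces assembled from their pieces, both in $X$ and in each of its fillings.

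Section~\ref{sec:frames} builds a neighborhood of such a system of surfaces from an arrangement of lines on the torus. We call it a \emph{frame}. Lemma~\ref{lem:count} bounds the Euler characteristic of a surface in any filling of a frame in terms of a system of curves on the torus. Section~\ref{sec:barriers} closes up the frame with pieces that no surface of small complexity can enter. Section~\ref{sec:families} chooses the arrangements and proves Theorems~\ref{thm:one} and~\ref{thm:two}.

The idea of using a sufficiently complicated piece as a barrier to surfaces comes from work on amalgamated Heegaard splittings, such as \cite{Lackenby, Li, Bachman}. We obtain our barriers from Scharlemann's extension \cite{Scharlemann} of a theorem of Hartshorn \cite{Hartshorn}. For related recent work on the Thurston norm under filling, see Miller \cite{Miller} and Cigna \cite{Cigna}.

\subsection{Proof of Corollary~\ref{cor:char}}

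\begin{proof}[Proof of Corollary~\ref{cor:char}]
Theorem~\ref{thm:two} realizes all the functions described. Conversely, $\delta_X$ is non-negative and finitely supported by Theorem~\ref{thm:BT}. The classes $z_a$ and $\hat z_a$ have norm-minimizing representatives with essential boundary curves and no sphere or disk components. Hence each norm is congruent mod $2$ to the number of boundary curves of its representative. On each torus, the parity of that number depends only on the homology class of the boundary. It is odd on $T$, and it is the same for the two surfaces on $T'$. So $\delta_X(a)$ is even.
\end{proof}

\section{Frames}\label{sec:frames}

\subsection{From lines to a $3$--manifold}

Let $\TT$ be either $T$ or $T\sqcup T'$, where each component is an oriented copy of the flat torus $\R^2/\Z^2$. A \emph{line} is an oriented closed geodesic.

\begin{dfn}
An \emph{arrangement} is a finite set of lines in $\TT$, with distinct images and no three through a point, that cuts each torus into convex polygons of diameter less than $1$. We call these polygons \emph{cells}, their sides \emph{edges}, and their vertices \emph{crossings}.
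\end{dfn}

The bound on the diameter ensures that the closure of each cell is embedded.

Color the lines of an arrangement so that lines of the same color are disjoint. After ordering the colors, each crossing has a sign. Suppose that the crossings are matched in pairs, where the two crossings in a pair have the same colors and opposite signs.

For each pair, attach a $1$--handle to $\TT\times[0,1]$ along small disks about the two crossings in $\TT\times\{1\}$. Four ends of edges arrive at each foot of the handle. Join them by four parallel \emph{strands} running along the handle, so that the incoming end of each color at one foot is joined to the outgoing end of that color at the other foot. Because the signs are opposite, this can be done with an orientable handle. For the same reason, each strand joins two ends that lie on the same side (left or right) of the line of the other color. Likewise, each of the four sectors between the strands joins two corners that lie on the same sides of both lines.

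Call the resulting manifold $B$. We assume that it is connected. Then $B$ is a compression body with $\bdry_-B=\TT\times\{0\}$, which we identify with $\TT$. Let $\calD$ be the union of the cocores of the handles. The edges and strands form an oriented multicurve $\Gamma\subset\bdry_+B$, each component of which has a single color.

\begin{dfn}
Partition the components of $\Gamma$ into non-empty multicurves $\Gamma_e$, $e\in E$, each of a single color. For each $e$, choose a connected oriented surface $\Phi_e$ of genus at least $2$ with $\bdry\Phi_e=\Gamma_e$. The associated \emph{frame} is the oriented manifold
\[
N=B\ \cup\ \bigcup_{e\in E}\Phi_e\times[-1,1],
\]
in which $\bdry\Phi_e\times[-1,1]$ is glued to a neighborhood of $\Gamma_e$ in $\bdry_+B$.
\end{dfn}

Let $\calA$ be the union of the gluing annuli, and put $F=\bdry N-\TT$. Each component of $F$ contains a copy of some $\Phi_e$, so it has genus at least $2$. Let $c_e$ be the number of edges in $\Gamma_e$, which is also $|\Gamma_e\cap\bdry\calD|$. The \emph{weight} of $e$ is
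\[
\kappa_e=\tfrac12c_e-\chi(\Phi_e).
\]

Each color $j$ determines a properly embedded oriented surface $P_j\subset N$. It consists of the annuli $\ell\times[0,1]$ over the lines $\ell$ of color $j$, a band in each handle that involves this color, and the surfaces $\Phi_e\times\{0\}$ of this color. The boundary of $P_j$ is the union of the lines of color $j$, and
\begin{equation}\label{eq:Pj}
-\chi(P_j)=\sum_{e\text{ of color }j}\kappa_e .
\end{equation}

\subsection{Fillings of a frame}

We write $B(a)$ and $N(a)$ for the fillings along a slope $a$ in $T$. We allow $a=\emptyset$, which means that $T$ is not filled. In every case $B(a)$ is a compression body or a handlebody.

\begin{lemma}\label{lem:incomp}
For every $a$, the manifold $N(a)$ is irreducible, and the surfaces $\calA$, $F$, and the unfilled components of $\TT$ are incompressible in $N(a)$.
\end{lemma}

\begin{proof}
We first show that every compressing disk for $\bdry_+B$ in $B(a)$ meets $\Gamma$ at least twice. Suppose not, and among the counterexamples choose $D$ to minimize $|\bdry D\cap\bdry\calD|$. We may assume that $D\cap\calD$ contains no circles. Cutting $\bdry_+B$ along $\bdry\calD$ gives $\TT$ with a small disk removed about each crossing, and it turns $\Gamma$ into the set of edges.

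Suppose that $D$ misses $\calD$. Then $\bdry D$ is either essential in $\TT$ or bounds a disk in $\TT$ that contains a crossing. In the first case it meets the edges at least twice, because closed cells are embedded disks. In the second case it meets each of the two lines through that crossing at least twice.

So $D$ meets $\calD$. There are at least two outermost arcs in $D$, and one of them cuts off an arc of $\bdry D$ that misses $\Gamma$. This arc lies in a single cell, and both of its ends lie on the disk about a single crossing. The cell has only one corner at that crossing. Hence the arc can be isotoped across $\bdry\calD$ in the complement of $\Gamma$, contradicting minimality.

Next, each component of $\bdry_+B-\Gamma$ is a union of cells joined by sectors. Every cell has at least three corners, so no such component is a disk. Thus the components of $\Gamma$ are essential in $\bdry_+B$, and by the claim just proved they bound no disks in $B(a)$. It follows that $\calA$ is incompressible on both sides. Therefore $N(a)$ is irreducible and $\pi_1(B(a))$ injects into $\pi_1(N(a))$. In particular, the unfilled tori are incompressible.

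Finally, suppose that $F$ has a compressing disk, and choose one that meets $\calA$ minimally. The intersection consists of spanning arcs of $\calA$. If it is empty, the disk lies in $B(a)$ and misses $\Gamma$, or it compresses some $\Phi_e\times\{\pm1\}$ in $\Phi_e\times[-1,1]$. Neither is possible. Otherwise consider an outermost subdisk. It does not lie in $\Phi_e\times[-1,1]$, where no arc in $F$ joins the top to the bottom. So it lies in $B(a)$ and meets $\Gamma$ exactly once, which is also impossible.
\end{proof}

We now describe surfaces in a frame by curves on $\TT$. Given integers $m=(m_e)_{e\in E}$, replace each edge of $\Gamma_e$ by $|m_e|$ parallel copies, reversing their orientation if $m_e<0$. A \emph{resolution} of $m$ is an oriented multicurve $\calC\subset\TT$ obtained by joining up these copies with disjoint arcs in the small disks about the crossings. Let $\nu_a(\calC)$ be the number of components of $\calC$ that are trivial in $\TT$ or have slope $a$ in $T$. For $a=\emptyset$, only the trivial components are counted.

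\begin{lemma}\label{lem:count}
Let $S\subset N(a)$ be a properly embedded, oriented, incompressible surface that is disjoint from $F$ and has no sphere or disk components.
\begin{enumerate}
\item After an isotopy, $S$ meets each $\Phi_e\times[-1,1]$ in a union of levels $\Phi_e\times\{t\}$.
\item Suppose also that $S$ minimizes $\chi_-$ among homologous surfaces with the same boundary. Then the levels in each $\Phi_e\times[-1,1]$ are coherently oriented. Let $m_e$ be their signed number. Then, after a further isotopy, cutting $S\cap B(a)$ along $\calD$ gives a surface $S_0$ that meets $\TT\times\{1\}$ in a resolution $\calC$ of $m$, and
\begin{equation}\label{eq:count}
-\chi(S)=\sum_e|m_e|\kappa_e-\chi(S_0)\ \ge\ \sum_e|m_e|\kappa_e-\nu_a(\calC).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Isotope $S$ to minimize $|S\cap\calA|$. By Lemma~\ref{lem:incomp}, the intersection consists of cores of $\calA$, and these are essential in $S$. So each component of $S\cap(\Phi_e\times[-1,1])$ is incompressible, with boundary in $\bdry\Phi_e\times[-1,1]$. By \cite[Proposition 3.1]{Waldhausen}, it is isotopic to a level or is an annulus parallel into $\calA$. Minimality excludes the annuli, which proves (1).

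Suppose that two adjacent levels $\Phi_e\times\{s\}$ and $\Phi_e\times\{t\}$ have opposite orientations. Replace them by $\bdry\Phi_e\times[s,t]$ to obtain a homologous surface $S'$. Each sphere or disk component of $S'$ contains one of the new annuli. Therefore
\[
\chi_-(S')\le\chi_-(S)+2\chi(\Phi_e)+2|\bdry\Phi_e|<\chi_-(S),
\]
since $\Phi_e$ has genus at least $2$. This contradiction shows that the levels are coherent.

Now remove the circles of $S\cap\calD$ by an isotopy in $B(a)$. There remain $\frac12\sum|m_e|c_e$ arcs, each joining two points at which $S\cap\calA$ crosses $\bdry\calD$ in opposite directions. Cutting along these arcs produces $S_0$ and the resolution $\calC$, and it gives the equality in \eqref{eq:count}. The surface $S_0$ lies in $\TT\times[0,1]$ filled along $a$, and it has no sphere components. Each of its disk components is bounded by a component of $\calC$, which must be trivial or have slope $a$ in $T$. Hence $\chi(S_0)\le\nu_a(\calC)$.
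\end{proof}

\section{Barriers and Dehn filling}\label{sec:barriers}

A connected, properly embedded, orientable surface is \emph{essential} if it is incompressible and not boundary parallel. This includes spheres that bound no ball and compressing disks for the boundary. We use the following theorem.

\begin{theorem}[{\cite[Theorem 3.1]{Scharlemann}}]\label{thm:dist}
If a compact orientable $3$--manifold contains a connected essential surface $Q$, then each of its Heegaard splittings has Hempel distance at most $2-\chi(Q)$. \qed
\end{theorem}

The next lemma is proved by a standard argument of Kobayashi, Luo, and Hempel \cite{Hempel}. As in \cite{LMW}, we work in the Torelli group in order to control homology.

\begin{lemma}\label{lem:barrier}
Let $R_0$ be a connected sum of handlebodies of genus at least $2$, and let $n\ge0$. There is a compact connected oriented manifold $R$ with $\bdry R=\bdry R_0$ such that
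\begin{enumerate}
\item the maps from $H_1(\bdry R;\Q)$ to $H_1(R;\Q)$ and to $H_1(R_0;\Q)$ have the same kernel;
\item $H_2(R;\Q)$ is spanned by the components of $\bdry R$; and
\item $R$ contains no connected essential surface $Q$ with $-\chi(Q)\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Heegaard splitting $R_0=C\cup_\Sigma H$ of genus at least $3$ in which $H$ is a handlebody and $C$ is a non-trivial compression body. Attach handlebodies to $\bdry_-C$ to obtain a handlebody $H'$. Let $Z$ and $Z'$ be the closures of the sets of meridians of $H$ and $H'$ in the space of projective measured laminations on $\Sigma$. Both are nowhere dense \cite{Masur}.

The Torelli group of $\Sigma$ is normal and contains pseudo-Anosov maps. Conjugate one of them by a high power of a pseudo-Anosov map whose attracting lamination lies outside $Z\cup Z'$. With a suitable choice, this gives a pseudo-Anosov map $\varphi$ in the Torelli group whose invariant laminations $\lambda^\pm$ both lie outside $Z\cup Z'$.

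Reglue $H$ by $\varphi^k$. The Mayer--Vietoris sequence is unchanged, so (1) and (2) hold. We claim that the distance of the new splitting tends to infinity with $k$. Otherwise, along a subsequence, there are paths of a fixed length in the curve complex from $\varphi^k(Z)$ to $Z'$. Since $\lambda^-\notin Z$, their initial vertices converge to $\lambda^+$. Consecutive vertices are disjoint, and $\lambda^+$ is filling and uniquely ergodic, so all of their vertices converge to $\lambda^+$. Then $\lambda^+\in Z'$, a contradiction. For large $k$, Theorem~\ref{thm:dist} now gives (3).
\end{proof}

\begin{prop}\label{prop:close}
Let $N$ be a frame, let $F=\bigsqcup_\sigma F_\sigma$ be a partition of $F$ into non-empty unions of components, and let $n\ge0$. There are connected manifolds $R_\sigma$ with $\bdry R_\sigma=F_\sigma$ such that $X=N\cup\bigcup_\sigma R_\sigma$ has the following properties, where $a$ is any slope in $T$ or is $\emptyset$.
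\begin{enumerate}
\item The map $H_2(N;\Q)\to H_2(X;\Q)$ is onto.
\item $X(a)$ is irreducible and $\bdry$--irreducible.
\item Every incompressible oriented surface $S\subset X(a)$ with no sphere or disk components and with $-\chi(S)\le n$ can be isotoped into $N(a)-F$.
\item $X$ is hyperbolic.
\end{enumerate}
\end{prop}

\begin{proof}
The kernel of $H_1(F;\Q)\to H_1(N;\Q)$ is isotropic for the intersection form. Fix a geometric symplectic basis $\{\alpha_i,\beta_i\}$ on $F$. Every Lagrangian subspace is transverse to one of the coordinate Lagrangians, which are spanned by a choice of $\alpha_i$ or $\beta_i$ for each $i$ \cite[\S41]{Arnold}. So some coordinate Lagrangian $L$ meets the kernel trivially. Fill the components of $F$ with handlebodies in which the chosen curves bound disks. For each $\sigma$, apply Lemma~\ref{lem:barrier} to the connected sum of the handlebodies that belong to $F_\sigma$, and call the result $R_\sigma$.

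By the choice of $L$, the map $H_1(F;\Q)\to H_1(N;\Q)\oplus\bigoplus_\sigma H_1(R_\sigma;\Q)$ is injective. The Mayer--Vietoris sequence and Lemma~\ref{lem:barrier}(2) then give (1).

Each $R_\sigma$ is irreducible and $\bdry$--irreducible. Together with Lemma~\ref{lem:incomp}, this shows that $F$ is incompressible in $X(a)$ and that (2) holds.

For (3), isotope $S$ to minimize $|S\cap F|$. The curves of intersection are essential in both surfaces. Hence each component $Q$ of $S\cap R_\sigma$ is incompressible and satisfies $-\chi(Q)\le n$, so it is boundary parallel in $R_\sigma$. If any such component had boundary, pushing an innermost one across $F$ would reduce $|S\cap F|$. So they are all closed and parallel into $F$, and they can be pushed into $N(a)$.

By (3) and Lemma~\ref{lem:count}(1), an incompressible torus in $X$ can be isotoped into $B$, since a torus contains no copy of $\Phi_e$. In the compression body $B$ it is parallel into $\TT$. Thus $X$ is atoroidal. It is not Seifert fibered, because it has non-empty boundary and contains a closed incompressible surface of genus at least $2$. Thurston's hyperbolization theorem \cite{ThurstonHyp} gives (4).
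\end{proof}

\section{Two families of frames}\label{sec:families}

\subsection{Notational conventions}

Let $X$ be as in Proposition~\ref{prop:close}. Since $X(a)$ is irreducible and $\bdry$--irreducible, each integral class has a norm-minimizing representative $S$ that is incompressible and has no sphere or disk components. If the norm of the class is at most $n$, we may place $S$ in $N(a)$ and apply Lemma~\ref{lem:count}. We then call $S$ a \emph{standard representative}, and we refer to $m$ and $\calC$ as its \emph{multiplicities} and its \emph{resolution}. Its norm is $-\chi(S)$, so it satisfies \eqref{eq:count}.

The constant $n$ is chosen after the frame and before the manifolds $R_\sigma$. In both proofs we therefore reduce to finitely many classes, in a way that depends only on the frame.

\subsection{One cusp}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Write $\calR=\{a_1,\dots,a_k\}$ and let $\TT=T$. For each $j$, let $U_j$ be a union of $d_j\ge d$ disjoint thin annuli bounded by geodesics of slope $a_j$. We call these annuli \emph{strips}. The lines of color $j$ are the components of $\bdry U_j$, with the boundary orientation. Since $k\ge2$, we obtain an arrangement by using many strips, spread evenly and in general position. We require that no point lie in three strips.

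Two strips of different colors meet in small parallelograms, each with two positive and two negative corners. So the crossings can be matched. Put $E=\{1,\dots,k\}$, let $\Gamma_j$ be the part of $\Gamma$ of color $j$, and let $N$ be any resulting frame. We apply Proposition~\ref{prop:close} with the trivial partition of $F$, so that $X=N\cup R$ with $R$ connected. The constant $n$ is chosen below.

\smallskip
\noindent\emph{Homology.}
Let $S_j$ be the closed surface $P_j\cup U_j$, oriented to agree with $P_j$ and pushed into the interior of $N$. By \eqref{eq:Pj}, $-\chi(S_j)=\kappa_j$. The group $H_2(N,B)$ is freely generated by the surfaces $\Phi_j$, so $H_2(N)$ is generated by $T$ and the $S_j$. By Proposition~\ref{prop:close}(1), the classes $[S_j]$ span $H_2(X;\Q)$.

Join the ends of a vertical arc in $\Phi_j\times[-1,1]$ by an arc in $R$. This gives a loop $\gamma_j$ that meets $S_j$ once and misses the other $S_l$. So the classes $[S_j]$ are a basis of $H_2(X;\Z)$, which we identify with $\Z^k$. Intersecting with the loops $\gamma_j$ also shows that a standard representative of $z\in\Z^k$, in $X$ or in any $X(a)$, has multiplicities $m=z$.

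\smallskip
\noindent\emph{The choice of $n$.}
The dual norm ball of $x_X$ is a polytope with integral vertices \cite{ThurstonNorm}. Since $x_X([S_j])\le\kappa_j$, only finitely many seminorms on $\R^k$ can occur as $x_X$, whichever $R$ is used. For each of these seminorms, and each maximal cone on which it is linear, choose an integral class in the interior of the cone. Let $\mathcal Z$ be the finite set consisting of these classes and the $[S_j]$. Put
\[
n=\max_{z\in\mathcal Z}\sum_j|z_j|\kappa_j .
\]
Since $x_{X(a)}\le x_X$, every class in $\mathcal Z$ has a standard representative in $X$ and in every $X(a)$.

\smallskip
\noindent\emph{The slopes in $\calR$ reduce the norm.}
The resolution of a standard representative of $[S_j]$ in $X$ consists of the lines of color $j$. None of these is trivial, so $x_X([S_j])=\kappa_j$ by \eqref{eq:count}. In $X(a_j)$, cap off the $2d_j$ boundary curves of $P_j$ with meridian disks. The result is connected and homologous to $S_j$, so $x_{X(a_j)}([S_j])\le\kappa_j-2d_j$.

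\smallskip
\noindent\emph{No other slope does.}
We first determine which slopes occur in a resolution.

\begin{claim*}
Every component of a resolution $\calC$ of $z\in\Z^k$ is trivial or has its slope in $\calR$.
\end{claim*}

The multicurve $\calC$ is the boundary of an integer-valued function $h$ on $T-\calC$ that equals $\sum_jz_j1_{U_j}$ away from the lines. The function changes monotonically across the parallel copies of an edge. Each component of $\calC$ separates two consecutive values of $h$, so it lies at a half-integer level $t$. After replacing $z$ by $-z$ if necessary, we may assume that $t>0$. Put
\[
M=\max(0,z_1,\dots,z_k),\qquad \mu=\min(0,z_1,\dots,z_k).
\]
There are three cases.
\begin{itemize}
\item Suppose that $t<M+\mu$. Along the core of a strip of a color $j$ with $z_j=M$, we have $h\ge M+\mu$. So the component misses this core.
\item Suppose that $t>M+\mu$ and $\mu<0$. Along the core of a strip of a color $j$ with $z_j=\mu$, we have $h\le M+\mu$. Again the component misses the core.
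\item Suppose that $t>M$ and $\mu=0$. The function $h$ exceeds $M$ only in disjoint small disks about the parallelograms, so the component is trivial.
\end{itemize}
A curve that misses a curve of slope $a_j$ is trivial or has slope $a_j$. This proves the claim.

Now let $a\notin\calR$ and $z\in\mathcal Z$. Let $S$ be a standard representative of $z$ in $X(a)$, with resolution $\calC$. By the claim, $\nu_a(\calC)=\nu_\emptyset(\calC)$. As $\calC$ is null-homologous in $T$, it bounds an oriented surface in $T\times[0,1]$ that consists of annuli and $\nu_\emptyset(\calC)$ disks. Substitute this surface for the piece $S_0$ of Lemma~\ref{lem:count}.

We obtain a closed surface $S'\subset X$ with multiplicities $z$, so it represents $z$. Each of its components contains a copy of some $\Phi_j$, so none is a sphere. By \eqref{eq:count},
\[
x_X(z)\le-\chi(S')=\sum_j|z_j|\kappa_j-\nu_a(\calC)\le-\chi(S)=x_{X(a)}(z).
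\]
On each maximal cone where $x_X$ is linear, the function $x_X-x_{X(a)}$ is concave and non-negative. We have just shown that it vanishes at an interior point, so it vanishes on the whole cone. Hence $x_{X(a)}=x_X$ on $H_2(X)$.
\end{proof}

\subsection{Two cusps}

To keep the first Betti number equal to two, we use several barriers. A surface may now pass on either side of each barrier, so its homology class no longer determines its multiplicities. We control them by choosing the weights to be nearly proportional to Euclidean lengths.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Identify $T$ with $\R^2/\Z^2$, so that oriented slopes are primitive vectors.

\smallskip
\noindent\emph{The base arrangement.}
Take all primitive vectors in a square centered at the origin that contains $(3,1)$, $(1,3)$, and the support of $\delta$. Add to these the sum of each two that are consecutive in the circular order, and call the resulting set $\calV$. Any two consecutive vectors of $\calV$ form a basis of $\Z^2$, and $\delta$ vanishes on at least one of them.

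In an auxiliary torus $A=\R^2/\Z^2$, draw one line for each pair $\pm u\in\calV$, in general position, and give each line its own color. We write $\ell_u$ for this line when it is directed along $u$. The lines with directions $(3,1)$ and $(1,3)$ already cut $A$ into parallelograms of diameter less than $1$, so we have an arrangement. Let $E$ be its set of edges, oriented as their lines are.

\smallskip
\noindent\emph{The frame.}
Let $T'$ be a copy of $A$ in which the orientations of the torus and of all lines are reversed. This preserves left and right, and it reverses the sign of each crossing.

Let $T$ be a copy of $A$ in which each line $\ell$, of slope $u$, is replaced by a thin bundle of $\delta(u)+1$ parallel lines of the same color. The bundle includes the geodesic $\ell$ itself. Its orientations alternate, and its outermost lines are oriented as $\ell$ is, which is possible because $\delta(u)$ is even. So the bundle is homologous to $\ell$.

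A band between two adjacent lines of a bundle lies to the left of both or to the right of both. We regard it as lying to the left or to the right of $\ell$ accordingly. With this convention, every cell, edge, and crossing of $\TT=T\sqcup T'$ \emph{lies over} a cell, edge, or crossing of $A$, in a way that preserves left and right.

The signs of the crossings over a given crossing of $A$ add up to zero. Match these crossings among themselves. Since strands and sectors preserve sides, each component of $\Gamma$ lies over a single edge $e\in E$. Let $\Gamma_e$ be the union of the components over $e$.

Let $W$ be a large constant, to be fixed below, and let $|e|$ be the Euclidean length of $e$. Choose the genus of $\Phi_e$ so that
\[
\bigl|\kappa_e-W|e|\bigr|\le1 .
\]
This defines a frame $N$. Each component of $F$ lies over a single cell $\sigma$ of $A$, and we let $F_\sigma$ be the union of those over $\sigma$. Let $X$ be the manifold given by Proposition~\ref{prop:close}, where $n$ is also fixed below.

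For $u\in\calV$, let $P_u$ be the surface with the color of $\ell_u$, oriented so that its boundary has class $u$ in $T$ and class $-u$ in $T'$. It is connected and has $\delta(u)+1$ boundary curves in $T$. By \eqref{eq:Pj},
\[
-\chi(P_u)=\kappa(u),\qquad\text{where }\kappa(u)=\sum_{e\subset\ell_u}\kappa_e .
\]

\smallskip
\noindent\emph{Homology.}
Regard $m=(m_e)$ as a $1$--chain in $A$. The chain $\sum m_e\Gamma_e$ has zero algebraic intersection with every cocore exactly when $m$ is a cycle. In that case the edges over $m$ form a cycle of class $[m]$ in $T$ and a cycle of class $-[m]$ in $T'$. Indeed, this is true for lines and for boundaries of cells, and these generate all cycles.

It follows that the multiplicities of a closed $2$--cycle in $N$ form a null-homologous cycle in $A$. The surface $F_\sigma$ has multiplicities $\pm\bdry\sigma$. Hence $H_2(N;\Q)$ is spanned by $T$, $T'$, and the $F_\sigma$. Each $F_\sigma$ bounds in $X$, so Proposition~\ref{prop:close}(1) gives $b_2(X)=1$, and then $b_1(X)=2$.

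Thus $H_2(X,\bdry X;\Z)$ is free of rank $2$, and the surfaces $P_u$ show that it maps onto $H_1(T;\Z)$. This proves \eqref{eq:hom}. Moreover $z_u=[P_u]$, and every $z_a$ has boundary $-a$ in $T'$. Consequently the multiplicities of a standard representative of $z_a$ or of $\hat z_a$ form a cycle $m$ with $[m]=a$. The part of its resolution in $T$ also has class $a$.

\smallskip
\noindent\emph{A calibration.}
Let $u,v$ be consecutive vectors of $\calV$, named so that $\delta(v)=0$. Call a directed edge of $A$ \emph{good} if it runs along $\ell_u$ in the direction $u$ or along $\ell_v$ in the direction $v$. Call it \emph{bad} otherwise.

Let $\theta$ be the linear functional on $\R^2$ with $\theta(u)=|u|$ and $\theta(v)=|v|$. The unit vectors on which $\theta\ge1$ are those in the closed arc from $u/|u|$ to $v/|v|$. Evaluating $\theta$ on displacement vectors therefore gives a cocycle on $A$ that equals $|e|$ on good edges and is less than $|e|$ on bad ones.

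The graph $\ell_u\cup\ell_v$ is a wedge of two circles that carries $H_1(A)$. So every $1$--cochain on this graph extends to a cocycle on $A$, and the extension can be chosen to depend linearly on the cochain. We may thus change $W\theta$ by a cocycle that is bounded independently of $W$, to obtain a cocycle $\omega$ that equals $\kappa_e$ on every good edge. There is an $\varepsilon>0$ such that, for all large $W$, we have $\kappa_e-\omega(e)\ge\varepsilon W$ on every bad directed edge.

Let $a=su+tv$ be primitive, with $s,t\ge0$, and let $m$ be a cycle with $[m]=a$. Let $\beta$ be the sum of $|m_e|$ over the edges that $m$ traverses in a bad direction. Evaluating $\omega$ on $m$ gives
\begin{equation}\label{eq:cal}
\sum_e|m_e|\kappa_e\ \ge\ \omega(a)+\varepsilon W\beta,
\qquad\text{where }\omega(a)=s\kappa(u)+t\kappa(v).
\end{equation}

\smallskip
\noindent\emph{Counting disks.}
Let $\calC$ be a resolution of $m$. We claim that there is a constant $c$, independent of $W$, $a$, and $m$, such that
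\begin{equation}\label{eq:disks}
\nu_\emptyset(\calC)\le c\beta
\qquad\text{and}\qquad
\nu_a(\calC)\le1+\delta(a)+c\beta .
\end{equation}

Call a component of $\calC$ \emph{bad} if it contains an edge lying over one that $m$ traverses in a bad direction, and \emph{good} otherwise. There are at most $\beta\max_ec_e$ bad components.

A good component in $T'$ travels only in the directions $-u$ and $-v$, so it is essential. Since $\delta(v)=0$, a good component in $T$ travels only in the directions $\pm u$ and $+v$. If it ever travels along $v$, its homology class has positive $v$--coordinate in the basis $u,v$. If it does not, it is a copy of a line in the bundle over $\ell_u$. In either case it is essential. This proves the first inequality.

Suppose that $t>0$. The components of slope $a$ in $T$ have class $\pm a$, and those of class $-a$ are bad. Their classes add up to $a$. So the number of good components of slope $a$ is at most one more than the number of bad components, and the second inequality follows.

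Suppose instead that $t=0$, so that $a=u$. The good components of slope $u$ in $T$ are copies of the $\delta(u)+1$ lines in the bundle over $\ell_u$. Direct the edges of $\ell_u$ along $u$, and let $\mu$ be the least multiplicity of $m$ on them. If $\mu\le0$, there are no such components. If $\mu>0$, there are at most $(\delta(u)+1)\mu$.

In the latter case, compute the $u$--coordinate of $[m]=u$ by adding displacement vectors. The edges of $\ell_u$ contribute at least $\mu$, those of $\ell_v$ contribute nothing, and the remaining edges contribute at least $-c'\beta$ for a constant $c'$. Hence $\mu\le1+c'\beta$, and the second inequality follows here too.

\smallskip
\noindent\emph{The choice of $W$ and $n$.}
There are finitely many pairs $u,v$, so we may fix $W$ so large that \eqref{eq:cal} holds and $\varepsilon W\ge c$ for all of them. This fixes the frame.

Let $b_1=(1,0)$ and $b_2=(0,1)$, both of which lie in $\calV$. Let $\mathcal S$ be the finite set consisting of the slopes in $\calV$ and the slopes $a$ with $\Delta(a,b_i)\le1+\kappa(b_i)$ for $i=1,2$. Orient each $a\in\mathcal S$ and choose a pair $u,v$ whose cone contains it. Let $n$ be the largest of the resulting numbers $\omega(a)$.

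\smallskip
\noindent\emph{The deficiency function.}
Let $a\in\mathcal S$. Since $z_a=s[P_u]+t[P_v]$, Theorem~\ref{thm:BT}(1) gives
\[
x_{X(a)}(\hat z_a)+1\le x_X(z_a)\le\omega(a)\le n .
\]
So both classes have standard representatives. Combining \eqref{eq:count}, \eqref{eq:cal}, and \eqref{eq:disks}, we find that
\[
x_X(z_a)=\omega(a)
\qquad\text{and}\qquad
x_{X(a)}(\hat z_a)\ge\omega(a)-1-\delta(a).
\]
If $\delta(a)=0$, the last inequality is an equality by the previous display. If $\delta(a)>0$, then $a=u$. Capping off the $\delta(a)+1$ boundary curves of $P_a$ in $T$ then shows that equality holds. Thus $\delta_X(a)=\delta(a)$.

Finally, let $a\notin\mathcal S$, so that $\delta(a)=0$. For one of $i=1,2$ we have
\[
\Delta(a,b_i)>1+\kappa(b_i)\ge1+x_{X(b_i)}(\hat z_{b_i}).
\]
By Theorem~\ref{thm:BT}(3), the slope $a$ is not norm-reducing. So $\delta_X(a)=0$ as well.
\end{proof}

\subsection{Connections and questions}

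In Theorem~\ref{thm:one}, the rank of $H_2(X)$ is the number of slopes. Rank one allows at most one norm-reducing slope, by \cite[Corollary 2.4]{Gabai}. Theorem~\ref{thm:two} uses rank two, but its classes meet the filled torus.

\begin{question}
Can the manifolds in Theorem~\ref{thm:one} always be chosen with $H_2(X)$ of rank two?
\end{question}

The barriers in our construction remain incompressible after filling, and we do not obtain link exteriors in $S^3$. When $T$ is the boundary of a neighborhood of an unknot in $S^3$, the deficiency function measures how the Seifert genus dips in a twist family of knots, which is the application studied in \cite{BT}.

\begin{question}
Which finitely supported functions are deficiency functions of two-component links in $S^3$ with linking number one?
\end{question}

\end{document}
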